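\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cs}{\mathcal{S}}

\begin{document}

\title{Quantum advantage of Clifford magic circuits\\ at nearly maximal additive error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unitary Clifford circuits acting on magic states (CM circuits) are known to be classically hard to simulate up to a small constant additive error, given any one of several average-case hardness conjectures and PH non-collapse. We show that the same assumptions give hardness up to additive error $2-2^{1-N^\gamma}$ on $N$ qubits, for every $\gamma<1$. The largest possible error is $2$, and $\gamma=1$ is classically achievable. The conjectures are needed only at inverse polynomial precision, and we extend their list to Haar random circuits and degree-3 polynomials. The proof rests on a direct product theorem for sampling that holds for arbitrary distributions. It also shows that, for classical samplers with advice and a PH oracle, nearly maximal error is no easier to achieve than inverse polynomial error.
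\end{abstract}

\section{Introduction}

Much of the evidence that quantum computers are hard to simulate concerns sampling up to additive, or $l_1$, error. Aaronson and Arkhipov \cite{AA} and Bremner, Montanaro and Shepherd \cite{BMS16} showed how an efficient classical sampler of small error leads to estimates of typical output probabilities within the polynomial hierarchy (PH). If such estimates are \#P hard on average, as is conjectured, then PH collapses. Bouland, Fitzsimons and Koh \cite{BFK} and Pashayan, Bartlett and Gross \cite{PBG} applied this argument to Clifford circuits with product state inputs. Yoganathan, Jozsa and Strelchuk \cite{YJS} studied the class CM of unitary Clifford circuits whose inputs are all magic states, and proved that it inherits the hardness conjectures of several other classes.

These results exclude only rather accurate samplers. Two distributions can be at $l_1$ distance up to $2$, whereas the main theorem of \cite{YJS} covers error $1/192$ when used with the Ising model conjecture of \cite{BMS16}. Small constants persist in recent work, for example $1/64$ in \cite{CTE}. They cannot be removed by tightening the usual argument. It uses circuits whose outputs anticoncentrate, and for these even the uniform distribution has average error bounded away from $2$. Hardness results for devices of low fidelity have accordingly relied on a specified noise model \cite{DHB,GOJ}.

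In this paper we remove the restriction to small error. Our main result (Theorem \ref{main}) is that, under any one of the conjectures used in \cite{YJS}, no efficient classical algorithm simulates all $N$-qubit CM circuits up to additive error
\[
2-2\cdot 2^{-N^{\gamma}},\qquad \gamma<1 \mbox{ fixed},
\]
unless PH collapses to its third level. Thus a classical sampler cannot even reproduce a $2^{-N^\gamma}$ portion of the correct distribution. The range of $\gamma$ is optimal. In \cite{YJS} a larger sampling error requires a stronger conjecture; here there is no such trade-off, and a single weak form of each conjecture suffices. We also add Haar random circuits \cite{BFNV} and the degree-3 polynomials of \cite{BMS16} to the classes whose conjectures CM inherits.

The main ingredient is a direct product theorem (Theorem \ref{dpt}). Suppose that a sampler has an exponentially small overlap with the joint output of many independent circuits. We show that it can then be used, with an NP oracle and advice, to approximate the output probabilities of every individual circuit to high accuracy. The theorem assumes nothing about the distributions, so it strengthens the hardness results for IQP and other models in the same way.

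We do not prove any of the average-case conjectures. We do show (Theorem \ref{equiv}) that hardness of estimating output probabilities is necessary, as well as sufficient, for excluding samplers that have advice and a PH oracle. Finally we discuss an explicit family of hard circuits, and the consequences for devices whose noise is constrained only by a fidelity bound.

\section{Preliminaries}\label{prelim}

$B_n$ will denote the set of $n$-bit strings. For functions on a finite set we write $\|p-q\|_1=\sum_x|p(x)-q(x)|$, and for distributions this is the additive error. The \emph{overlap} of two distributions is
\[
\omega(p,q)=\sum_x\min\{p(x),q(x)\}=1-\tfrac12\|p-q\|_1 .
\]
The relative entropy is $D(p\|q)=\sum_xp(x)\ln (p(x)/q(x))$. We will use its chain rule, the fact that taking marginals cannot increase it, and Pinsker's inequality $\|p-q\|_1\le\sqrt{2D(p\|q)}$.

Let $\zeta=e^{i\pi/4}$, $T=\mathrm{diag}(1,\zeta)$, $S=T^2$ and $\ket{A}=(\ket0+\zeta\ket1)/\sqrt2$. Measurement outcomes will be labelled $0$ and $1$.

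\begin{definition}[\cite{YJS}]
A \emph{CM circuit} $V$ on $N\ge1$ qubits applies Clifford gates to $\ket{A}^{\otimes N}$ and then measures a specified set of qubits in the $Z$ basis. Its output distribution is written $p_V$.\,$\Box$
\end{definition}

Circuits placed side by side form a CM circuit $V_1\otimes\cdots\otimes V_m$, with output distribution $p_{V_1}\times\cdots\times p_{V_m}$. We encode circuits so that a description of $\ell$ bits involves at most $\ell$ qubits, and pad descriptions and outputs to length $\ell$ when convenient.

Throughout, an \emph{efficient} classical algorithm runs in polynomial time and may take polynomially long advice depending only on the input length. Equivalently it is a family of Boolean circuits of polynomial size. Randomised algorithms use fair coins. An accuracy parameter $\delta$ is always the reciprocal of an integer supplied in unary, so running times may be polynomial in $1/\delta$.

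We need two standard results about a given Boolean circuit $F$. \emph{Approximate counting} \cite{Stock} estimates the fraction of inputs accepted by $F$ within a factor $1\pm\xi$, with failure probability $2^{-k}$, in time $\poly(|F|,1/\xi,k)$. \emph{Almost uniform generation} \cite{JVV} samples an accepted input, if one exists, within $l_1$ distance $\xi$ of uniform, in time $\poly(|F|,1/\xi)$. Both are randomised algorithms with an NP oracle. If $F$ itself has $\Sigma_j^p$ oracle gates, a $\Sigma_{j+1}^p$ oracle suffices.

Advice does not weaken the usual collapse, by the following well known argument.

\begin{lemma}\label{collapse}
If $\mathrm{P}^{\#\mathrm{P}}\subseteq \mathrm{P}^{\mathrm{NP}}/\poly$ then $\mathrm{PH}=\Sigma_3^p$.
\end{lemma}

\begin{proof}
Each language in $\mathrm{P}^{\#\mathrm{P}}$ has an interactive proof whose honest prover runs in polynomial time with a \#P oracle \cite{LFKN}. By hypothesis this prover has polynomial size circuits with NP gates. Merlin sends such a circuit, and Arthur runs the protocol against it using an NP oracle. Hence $\mathrm{P}^{\#\mathrm{P}}\subseteq\mathrm{MA}^{\mathrm{NP}}\subseteq\Sigma_3^p$, and $\mathrm{PH}\subseteq\mathrm{P}^{\#\mathrm{P}}$ by Toda's theorem \cite{Toda}.
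\end{proof}

\section{A direct product theorem for sampling}

We begin with a purely classical result, which will later be applied to output distributions of CM circuits.

\begin{theorem}[Direct product theorem]\label{dpt}
Let $I\subseteq B_\ell$, and for each $C\in I$ let $p_C$ be any distribution on $B_\ell$. Let $0<\delta\le1$, let $m$ be a power of two, and suppose that
\begin{equation}\label{params}
m\ge\frac{200}{\delta^2},\qquad 0\le\kappa\le\frac{\delta^4\,m}{10^4\,\ln^2(m2^\ell)} .
\end{equation}
Let $\cs$ be a randomised Boolean circuit whose output distribution, on every input $(C_1,\ldots,C_m)\in I^m$, has overlap at least $e^{-\kappa}$ with $p_{C_1}\times\cdots\times p_{C_m}$.

Then there is a deterministic circuit with NP gates, of size $\poly(|\cs|,m,\ell)$, that maps $(C,x)$ to a number $\tilde p_C(x)\ge0$ such that
\[
\|\tilde p_C-p_C\|_1\le\delta\qquad\mbox{for every }C\in I .
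\]
If $\cs$ has $\Sigma_j^p$ gates, the same holds with $\Sigma_{j+1}^p$ gates in place of NP gates.
\end{theorem}

The proof is given in Subsection \ref{dptproof}. Note that the marginals of $\cs$ are of no direct use, since all but an $e^{-\kappa}$ portion of its output is arbitrary. Instead we will condition $\cs$ on having produced given samples of the first $i-1$ distributions, and read off its prediction for the $i^{\rm th}$. The difficulty is that the outputs on which $\cs$ is right may form a tiny set that depends on all of $C_1,\ldots,C_m$. Genuine samples will then miss this set, and a prefix chosen to hit it for one value of $C_i$ may miss it for another. In Subsection \ref{smoothing} we overcome this by adding a little noise to the sampler.

Direct product theorems for sampling have been proved for restricted classical models, namely read-once branching programs \cite{CGZ} and $\mathrm{NC}^0$ circuits \cite{GKMOW}. Against general classical circuits, Blanc et al.\ \cite{BKLST} obtain a quantum advantage with overlap $2^{-\tilde\Omega(\sqrt n)}$ relative to a random oracle. Cavalar et al.\ \cite{CGGHHM} obtain a strong form of sampling advantage from quantum pseudorandom generators secure against adversaries with an NP oracle. We know of no earlier result that reaches nearly maximal error from the usual average-case conjectures.

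The individual tools of the proof are established ones. The passage from a small set to its neighbourhood is the blowing-up method of \cite{AGK}, which we use through Marton's coupling \cite{Marton}; Liu, van Handel and Verd\'u \cite{LHV} develop the related idea of smoothing by noise. Relative entropy is applied to repeated quantum sampling in \cite{Aar14}, and it is combined with next-block prediction and the minimax theorem in \cite{VZ}. Sparse minimax strategies are used as advice in \cite{LY}.

\subsection{From overlap to relative entropy}\label{smoothing}

We regard $y\in(B_\ell)^m$ as a sequence of $m$ blocks, and write $y_{<i}=(y_1,\ldots,y_{i-1})$. Let $d(y,y')$ be the number of blocks in which $y$ and $y'$ differ.

\begin{lemma}[\cite{Marton}]\label{marton}
Let $p=p_1\times\cdots\times p_m$, and let $r$ be any distribution on $(B_\ell)^m$. There is a coupling of $Y\sim p$ and $Y'\sim r$ with $\E\,d(Y,Y')\le\sqrt{mD(r\|p)/2}$.
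\end{lemma}

\begin{proof}
For $i=1,\ldots,m$ in turn, draw $(Y_i,Y_i')$ from a maximal coupling of $p_i$ and $r(\cdot\,|Y'_{<i})$. Then $Y\sim p$ and $Y'\sim r$. Put $D_i=\E\,D(r(\cdot\,|Y'_{<i})\|p_i)$. The inequalities of Pinsker and Jensen give $\Pr[Y_i\ne Y_i']\le\sqrt{D_i/2}$. Now sum over $i$, using the Cauchy--Schwarz inequality and the chain rule $\sum_iD_i=D(r\|p)$.
\end{proof}

For a distribution $q$ on $(B_\ell)^m$, let $q^+$ be obtained by sampling $q$ and then, independently for each block, replacing it with probability $1/m$ by a uniformly random string. This operation requires no knowledge of $p$, and $q^+$ has full support.

\begin{lemma}\label{smooth}
Let $m\ge2$ and $p=p_1\times\cdots\times p_m$. If $\omega(p,q)\ge e^{-\kappa}$ then
\[
D(p\|q^+)\le\kappa+\sqrt{m\kappa/2}\;\ln(m2^\ell)+2 .
\]
\end{lemma}

\begin{proof}
Put $r(y)=\min\{p(y),q(y)\}/\omega(p,q)$. This is a distribution with $r\le e^\kappa p$ and $r\le e^\kappa q$. The first inequality gives $D(r\|p)\le\kappa$. The second gives $r^+\le e^\kappa q^+$, and hence
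\begin{equation}\label{dom}
D(p\|q^+)\le\kappa+D(p\|r^+).
\end{equation}
Let $R(y|y')$ be the probability that the noise turns $y'$ into $y$. Each block is left alone with probability at least $1-1/m$, and becomes any specified string with probability at least $1/(m2^\ell)$. Since $-m\ln(1-1/m)\le2$,
\begin{equation}\label{kernel}
\ln\frac1{R(y|y')}\le d(y,y')\ln(m2^\ell)+2 .
\end{equation}
Let $\Gamma(y',y)=r(y')\Gamma(y|y')$ be the coupling of Lemma \ref{marton}. The $y$-marginal of $\Gamma$ is $p$, and the $y$-marginal of $r(y')R(y|y')$ is $r^+$. Therefore
\[
D(p\|r^+)\le\E_\Gamma\ln\frac{\Gamma(Y|Y')}{R(Y|Y')}\le\E_\Gamma\ln\frac1{R(Y|Y')}\le\sqrt{m\kappa/2}\;\ln(m2^\ell)+2,
\]
where we used $\Gamma(y|y')\le1$ and then eq.\ (\ref{kernel}). Combining this with eq.\ (\ref{dom}) proves the lemma.
\end{proof}

The order of the arguments in $D(p\|q^+)$ is what matters here. The chain rule now averages over prefixes drawn from the true distribution $p$, and their law depends neither on the sampler nor on the block being predicted.

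\subsection{Proof of the direct product theorem}\label{dptproof}

Put $\varepsilon=\delta/4$. For $\mathbf C=(C_1,\ldots,C_m)\in I^m$ let $q_{\mathbf C}$ be the output distribution of $\cs$. The proof has four parts.

{\bf (a)} We first obtain good predictions for each fixed tuple $\mathbf C$. Write $p=p_{C_1}\times\cdots\times p_{C_m}$. By Lemma \ref{smooth} and eq.\ (\ref{params}),
\[
\frac1mD(p\|q^+_{\mathbf C})\le\frac{\delta^2}{10^4}+\frac{\delta^2}{100\sqrt2}+\frac{\delta^2}{100}<\frac{\delta^2}{32}=\frac{\varepsilon^2}2 .
\]
By the chain rule, the left side is the average of $D(p_{C_i}\|q^+_{\mathbf C}(\cdot\,|y_{<i}))$ over a uniformly random $i\in\{1,\ldots,m\}$ and $y\sim p$. The inequalities of Pinsker and Jensen then give
\begin{equation}\label{predict}
\E_{i,y}\,\big\|p_{C_i}-q^+_{\mathbf C}(\cdot\,|y_{<i})\big\|_1\le\varepsilon .
\end{equation}

{\bf (b)} Next we find advice that works on average over $C$. A \emph{hint} $h$ consists of a position $i$, instances $C_j\in I$ for all $j\ne i$, and strings $y_1,\ldots,y_{i-1}\in B_\ell$. Given a hint and $C\in I$, form $\mathbf C$ by putting $C$ in position $i$, and define
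\[
g_{h,C}=q^+_{\mathbf C}(\cdot\,|y_{<i}),\qquad L(h,C)=\|p_C-g_{h,C}\|_1\in[0,2].
\]
Let $\mu$ be any distribution on $I$. Draw $C_1,\ldots,C_m$ independently from $\mu$, draw $i$ uniformly, and draw $y_j\sim p_{C_j}$ for $j<i$. The resulting hint is independent of $C_i$, and $C_i$ has law $\mu$. Averaging eq.\ (\ref{predict}) over $\mathbf C$ therefore shows that some fixed hint $h$ has $\E_{C\sim\mu}L(h,C)\le\varepsilon$.

{\bf (c)} We now pass to advice that works for every $C$. There are finitely many hints and instances, and (b) holds for every $\mu$. So by the minimax theorem there is a distribution on hints with $\E_hL(h,C)\le\varepsilon$ for all $C\in I$. Draw $M=\lceil2\ell/\varepsilon^2\rceil$ hints independently from it. For a fixed $C$, Hoeffding's inequality bounds the probability that their mean loss exceeds $2\varepsilon$ by $e^{-M\varepsilon^2/2}\le e^{-\ell}$. As $|I|e^{-\ell}<1$, some list $h_1,\ldots,h_M$ has mean loss at most $2\varepsilon$ for all $C$ at once. By the triangle inequality,
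\begin{equation}\label{mix}
g_C=\frac1M\sum_{k=1}^Mg_{h_k,C}\qquad\mbox{satisfies}\qquad\|g_C-p_C\|_1\le\delta/2\quad\mbox{for all }C\in I .
\end{equation}
We hard-wire this list, which has length $\poly(m,\ell)$.

{\bf (d)} It remains to compute $g_C(x)$. Since $m$ is a power of two, $q^+_{\mathbf C}$ is sampled exactly by a circuit of size $\poly(|\cs|,m,\ell)$. Each $g_{h,C}(x)$ is a ratio of two positive probabilities for this circuit: that its output begins with $(y_{<i},x)$, and that it begins with $y_{<i}$. Estimate both by approximate counting, within a factor $1\pm\xi$ where $\xi=\delta/5$. The ratio then has relative error at most $2\xi/(1-\xi)\le\delta/2$.

Choose the failure probability of each estimate below $2^{-2\ell}/(2M)$. Then one setting of the coins makes all $2M$ estimates correct for all pairs $(C,x)$, and we hard-wire it too. The average $\tilde p_C(x)$ of the estimated ratios satisfies $|\tilde p_C(x)-g_C(x)|\le\delta g_C(x)/2$ for every $x$. Summing over $x$ and using eq.\ (\ref{mix}) gives $\|\tilde p_C-p_C\|_1\le\delta$. The oracle is used only for approximate counting, so the last claim of the theorem follows as well.\,$\Box$

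\section{Crude sampling of CM circuits}

We now name the two classical tasks that Theorem \ref{dpt} connects.

\begin{definition}
(i) A \emph{$\gamma$-crude sampler} for CM is an efficient randomised classical algorithm that, given any CM circuit $V$ on a sufficiently large number $N$ of qubits, samples a distribution $q_V$ with $\omega(p_V,q_V)\ge2^{-N^\gamma}$. Equivalently, $\|p_V-q_V\|_1\le2-2^{1-N^\gamma}$.\\
(ii) An \emph{estimator} for CM is an efficient deterministic algorithm that, given $V$, $x$ and $\delta$, outputs a number $\tilde p_V(x)$, with $\|\tilde p_V-p_V\|_1\le\delta$ for every CM circuit $V$.\,$\Box$
\end{definition}

A sampler with any constant additive error below $2$ is $\gamma$-crude for every $\gamma>0$.

\begin{theorem}\label{cmest}
Fix $0<\gamma<1$. If CM has a $\gamma$-crude sampler then it has an estimator that uses an NP oracle. If the sampler uses a $\Sigma_j^p$ oracle, the estimator uses a $\Sigma^p_{j+1}$ oracle.
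\end{theorem}

\begin{proof}
Let $I$ be the set of CM circuits with descriptions of length $\ell$. A product of $m$ of them is a CM circuit on $N$ qubits, with $m\le N\le m\ell$. So for large $m$ the sampler provides a circuit $\cs$ of size $\poly(m,\ell)$ as in Theorem \ref{dpt}, with $\kappa=(m\ell)^\gamma$. The second condition in eq.\ (\ref{params}) reads
\[
m^{1-\gamma}\ge10^4\,\ell^\gamma\,\delta^{-4}\ln^2(m2^\ell).
\]
Both conditions hold for all $m\ge(2\ell/\delta)^c$, where the constant $c$ depends only on $\gamma$. Take the least such power of two, increasing $c$ if necessary so that $N$ is large enough for the sampler.
\end{proof}

\subsection{The additive error does not matter}

Theorem \ref{cmest} has a converse, and together they show that the choice of error is immaterial once a PH oracle is allowed.

\begin{theorem}\label{equiv}
Fix $0<\gamma<1$. For efficient algorithms with an oracle in some level of PH, the following are equivalent:\\
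(i) CM has a $\gamma$-crude sampler;\\
(ii) CM has a sampler achieving any given additive error $\delta$;\\
(iii) CM has an estimator.
\end{theorem}

\begin{proof}
Theorem \ref{cmest} shows that (i) implies (iii), and taking $\delta=1$ shows that (ii) implies (i). Assume (iii), and let $\delta\le1/4$. Move each $\tilde p_V(x)$ into $[0,1]$, which cannot increase the error, and round it down to $u(x)=\delta2^{-\ell}k(x)$ with $k(x)$ an integer. Then $\|u-p_V\|_1\le2\delta$, so the normalisation of $u$ is within $4\delta$ of $p_V$. This normalisation is the law of $x$ when $(x,j)$ is uniform among pairs with $1\le j\le k(x)$. Almost uniform generation samples it within $\delta$, using the next level of PH. Rescaling $\delta$ gives (ii).
\end{proof}

The restriction $\gamma<1$ cannot be dropped, as a standard stabiliser approximation shows.

\begin{proposition}\label{tight}
A classical polynomial time algorithm, with no advice or oracle, achieves overlap at least $\cos^{2N}(\pi/8)>2^{-0.229N}$ for every $N$-qubit CM circuit.
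\end{proposition}

\begin{proof}
Replace each input independently by the $+1$ eigenstate of $X$ or of $Y$, with equal probabilities, and simulate the resulting stabiliser circuit \cite{AG}. The average input on each line is
\[
\sigma=\cos^2(\pi/8)\,\ket A\bra A+\sin^2(\pi/8)\,Z\ket A\bra AZ .
\]
Hence $\sigma^{\otimes N}\ge\cos^{2N}(\pi/8)(\ket A\bra A)^{\otimes N}$, and so $q_V(x)\ge\cos^{2N}(\pi/8)\,p_V(x)$ for all $x$.
\end{proof}

\subsection{Circuits with $T$ gates of random sign}

To apply Theorem \ref{cmest} to other circuits we use the $T$-gadget without its correction, as in \cite{YJS}. Apply $CX$ from a data qubit to an ancilla in state $\ket A$, and measure the ancilla. Each outcome has probability one half. Up to a phase, outcome $0$ applies $T$ to the data and outcome $1$ applies $T^\dagger$.

\begin{definition}
A \emph{skeleton} $K$ is a Clifford circuit with input $\ket0^{\otimes n}$, final $Z$ measurements, and $t$ marked single-qubit slots. For $\tau\in B_t$, the circuit $K_\tau$ has $T$ in slot $j$ if $\tau_j=0$, and $T^\dagger$ there if $\tau_j=1$. Its output distribution is $p_{K,\tau}$.\,$\Box$
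\end{definition}

Filling the slots with gadgets, and deferring their measurements, gives a unitary Clifford circuit $W_K$ on $\ket0^{\otimes n}\ket A^{\otimes t}$ with
\begin{equation}\label{gadget}
p_{W_K}(x,\tau)=2^{-t}p_{K,\tau}(x).
\end{equation}
The $\ket0$ inputs can be removed by the extended Gottesman--Knill theorem of \cite{YJS}, which builds on \cite{BSS}. We need its non-adaptive case in the following explicit form. We may assume $t\ge1$ by adding an idle magic qubit.

\begin{lemma}\label{ancilla}
Let $W$ be a unitary Clifford circuit on $\ket0^{\otimes n}\ket A^{\otimes t}$ with $s$ output bits. In polynomial time one can compute a CM circuit $V$ on $t$ qubits, a $k\times s$ matrix $G$ of rank $k$ over $\mathbb F_2$, and a string $c$, such that
\[
p_W(y)=\begin{cases}2^{k-s}p_V(z)&\mbox{if }Gy=(z,c)\mbox{ for some }z,\\0&\mbox{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
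For $u\in\mathbb F_2^s$ let $P_u=W^\dagger Z^uW$, where $Z^u$ acts on the output lines. The Fourier coefficient $\E(-1)^{u\cdot y}$ of $p_W$ is the expectation of $P_u$ in the input state. It vanishes unless $u$ lies in the subspace $L_0$ on which $P_u$ acts as $I$ or $Z$ on each of the first $n$ lines. For $u\in L_0$, delete those $n$ factors, keeping the sign, to obtain $\tilde P_u$. These operators commute, they satisfy $\tilde P_u\tilde P_v=\tilde P_{u+v}$, and the Fourier coefficient is the expectation of $\tilde P_u$ in $\ket A^{\otimes t}$.

Choose a basis $u_1,\ldots,u_k$ of $L_0$ such that $u_{b+1},\ldots,u_k$ span $\{u\in L_0:\tilde P_u=\pm I\}$. Let these $k$ vectors be the rows of $G$, and define $c$ by $\tilde P_{u_{b+j}}=(-1)^{c_j}I$. The operators $\tilde P_{u_1},\ldots,\tilde P_{u_b}$ are independent, so we can find a Clifford circuit $V$ with $V^\dagger Z_jV=\tilde P_{u_j}$ for $j\le b$ \cite[Lemma 3.5]{YJS}. Take its first $b$ lines as outputs. The displayed distribution then has the same Fourier coefficients as $p_W$.
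\end{proof}

Write $V_K$ for the CM circuit obtained in this way from $W_K$.

\begin{corollary}\label{skel}
From estimates of $p_{V_K}$ with $l_1$ error $\delta$, one can efficiently compute numbers $\tilde p_{K,\tau}(x)$ such that $\E_\tau\|\tilde p_{K,\tau}-p_{K,\tau}\|_1\le\delta$ for uniformly random $\tau$.
\end{corollary}

\begin{proof}
Substitute the estimates into Lemma \ref{ancilla}. Each $z$ corresponds to $2^{s-k}$ strings $y$, so the $l_1$ error is unchanged. Then multiply by $2^t$ and use eq.\ (\ref{gadget}).
\end{proof}

\section{Hardness of classical simulation of CM circuits}

\subsection{Background on the average-case conjectures}

An \emph{ensemble} $(\cc,\pi)$ consists of circuits $C_\theta$ of size $\poly(n)$ with output distributions $p_\theta$ on $B_n$, together with a probability measure $\pi$ on the labels $\theta$, for each $n$. Let $\nu$ be the uniform measure on $B_n$. We call a problem \#P hard if $\mathrm{P}^{\#\mathrm{P}}\subseteq\mathrm{P}^{O}/\poly$ for every function $O$ that solves it. This includes hardness under randomised Turing reductions.

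Two assumptions are made in \cite{YJS}. \emph{Anticoncentration} with constants $\alpha,\beta$ says that $p_\theta(x)\ge\alpha2^{-n}$ on a set of $\pi\times\nu$ measure at least $\beta$. The conjecture Hardness$(\cc,\pi)$ with parameters $f,\eta$ says that it is \#P hard to approximate $p_\theta(x)$ to multiplicative error $\eta$ on any set of measure at least $f$. It becomes weaker as $f$ grows or $\eta$ shrinks. To exclude additive error $\epsilon$, Theorems 5.5 and 5.6 of \cite{YJS} require
\[
f=\beta/2,\qquad\eta=2\epsilon/(\alpha\beta).
\]
Since $\alpha\beta\le1$, a conjecture with $\eta<1$ gives nothing there for $\epsilon\ge1/2$. We will use the following statement in place of both assumptions.\\[2mm]
{\bf Weak hardness conjecture for $(\cc,\pi)$}: \textit{it is \#P hard to compute, from $\theta$, $x$ and $\delta$, numbers $\tilde p_\theta(x)$ such that $\|\tilde p_\theta-p_\theta\|_1\le\delta$ for all $\theta$ outside a set of $\pi$ measure at most $\delta$.}\,$\Box$

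\begin{lemma}\label{weaker}
The weak hardness conjecture follows from either of the following:\\
(i) anticoncentration, together with Hardness$(\cc,\pi)$ for some $f<\beta$ and $\eta>0$, where $\beta-f$ and $\eta$ may be inverse polynomial in $n$;\\
(ii) \#P hardness of approximating $p_\theta(x)$ within $\delta2^{-n}$ outside a set of $\pi\times\nu$ measure at most $\delta$, for given $\delta$.
\end{lemma}

\begin{proof}
Take estimates as in the weak conjecture, with parameter $\delta'$. By Markov's inequality, the pairs with $|\tilde p_\theta(x)-p_\theta(x)|>a2^{-n}$ have measure at most $\delta'+\delta'/a$, for any $a>0$. For (i), take $a=\alpha\eta$ and choose an inverse polynomial $\delta'$ with $\delta'+\delta'/a\le\beta-f$. The multiplicative error is then at most $\eta$ on a set of measure at least $f$. For (ii), take $a=\delta$ and $\delta'=\delta^2/2$.
\end{proof}

Conjectures are often stated for the single output $x=0^n$. If the ensemble is invariant under flips of the output bits, that version implies the one with random $x$: flip a random set of outputs, and fix the best such set as advice.

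\subsection{Hardness with nearly maximal additive error}

We next describe the ensembles whose conjectures pass to CM. It is enough that their circuits can be approximated by circuits in which the $T$ gates have random signs.

\begin{definition}\label{realise}
An ensemble is \emph{CM-realisable} if an efficient randomised algorithm, which may use an NP oracle, maps $\theta$ and $\delta$ to a skeleton $K$ and a string $\tau$ such that, for $\theta\sim\pi$:\\
(i) the law of $(K,\tau)$ is within $l_1$ distance $\delta$ of an \emph{ideal law}, in which $\tau$ is uniform given $K$;\\
(ii) $\|p_\theta-p_{K,\tau}\|_1\le\delta$ with probability at least $1-\delta$.\,$\Box$
\end{definition}

\begin{theorem}\label{main}
Fix $0<\gamma<1$, and suppose that the weak hardness conjecture holds for some CM-realisable ensemble. If all $N$-qubit CM circuits can be efficiently classically simulated to additive error $2-2^{1-N^\gamma}$, then PH collapses to its third level.
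\end{theorem}

\begin{proof}
Theorem \ref{cmest} provides an estimator for CM with an NP oracle. Given $\theta$ and $\delta$, put $\delta'=\delta/3$ and generate $(K,\tau)$ as in Definition \ref{realise} with parameter $\delta'$. Run the estimator on $V_K$ with parameter $\delta'^2$, and let $\tilde p_\theta=\tilde p_{K,\tau}$ be given by Corollary \ref{skel}.

Under the ideal law, Markov's inequality shows that $\|\tilde p_{K,\tau}-p_{K,\tau}\|_1>\delta'$ has probability at most $\delta'$. By (i), its probability under the actual law is at most $2\delta'$. Adding (ii), we obtain $\|\tilde p_\theta-p_\theta\|_1\le2\delta'\le\delta$ except with probability $3\delta'=\delta$, taken over $\theta$ and the coins that generate $(K,\tau)$. Some fixed choice of these coins does at least as well, and we add it to the advice.

So the problem in the weak hardness conjecture has an efficient deterministic algorithm with advice and an NP oracle. The conjecture gives $\mathrm{P}^{\#\mathrm{P}}\subseteq\mathrm{P}^{\mathrm{NP}}/\poly$, and Lemma \ref{collapse} completes the proof.
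\end{proof}

The same proof applies to any distribution on CM circuits themselves, such as uniformly random Clifford circuits on $\ket A^{\otimes n}$ (cf.\ \cite{PBG}), by using the estimator directly. We now give further ensembles to which the theorem applies. The first two items cover the setting of \cite{YJS}, and the last two go beyond it.\\[2mm]
\textbf{Ensembles invariant under exchanging $T$ and $T^\dagger$ \cite{YJS}}\\
For an ensemble $\cc$ of Clifford$+T$ circuits, let $\cc^T$ be obtained by giving each $T$ or $T^\dagger$ gate a fresh uniformly random sign. Erasing the signs yields a skeleton, so $\cc^T$ is CM-realisable. This is the case treated in Theorem 5.6 of \cite{YJS}. It includes the discrete random circuit sampling ensemble considered there, in which $T$ and $T^\dagger$ are equally likely at each position.

Theorem 5.5 of \cite{YJS} assumes instead a relabelling $\tilde\theta(\theta,\tau)$, which identifies each circuit of $\cc^T$ with one of $\cc$ and has law $\pi$. Suppose, as in the examples of \cite{YJS}, that $\pi$ is efficiently samplable and $\tilde\theta$ is efficiently computable. Given $\theta_0$, use almost uniform generation to choose coins for $\theta$, together with $\tau$, subject to $\tilde\theta(\theta,\tau)=\theta_0$. For $\theta_0\sim\pi$ the pair $(\theta,\tau)$ is arbitrarily close to having $\theta\sim\pi$ and $\tau$ uniform. So these ensembles are CM-realisable too.\,$\Box$\\[2mm]
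\textbf{Dense and sparse Ising model circuits \cite{BMS16,BMS17}}\\
These are circuits $H^{\otimes n}\Delta H^{\otimes n}$ on $\ket0^{\otimes n}$, where $\Delta$ multiplies $\ket z$ by $\zeta$ to the power $\sum_iv_iz_i+2\sum_{i<j}w_{ij}z_iz_j$. All the weights are independent. Each $v_i$ is uniform in $\mathbb Z_8$, and each $w_{ij}\in\mathbb Z_4$ takes the values $1$ and $3$ with equal probability. We verify Definition \ref{realise} directly.

An even $w_{ij}$ gives a Clifford gate. An odd one equals $s_{ij}=\pm1$ modulo $4$, and
\[
2s_{ij}z_iz_j=s_{ij}z_i+s_{ij}z_j-s_{ij}(z_i\oplus z_j).
\]
The last term is one slot between two $CX$ gates, and its sign is uniform. Absorb the other two terms into the $v_i$. The resulting weights $v_i'$ are uniform and independent of the $w_{ij}$. If $v_i'$ is odd, choose $s_i=\pm1$ uniformly and write $T^{v_i'}=S^{c_i}T^{s_i}$, so that $(c_i,s_i)$ is uniform in $\mathbb Z_4\times\{\pm1\}$. All slot signs are now uniform given the skeleton. In particular, the conjecture of \cite{BMS16} that gave error $1/192$ in \cite{YJS} gives error $2-2^{1-N^\gamma}$.\,$\Box$\\[2mm]
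\textbf{Degree-3 polynomials \cite{BMS16}}\\
Here $\Delta$ has phases $(-1)^{F(z)}$, for a uniformly random polynomial $F$ over $\mathbb F_2$ of degree at most three with no constant term. Changing the sign of a $T$ gate introduces imaginary phases, so we first enlarge the ensemble. For uniform $u\in\mathbb F_2^n$, multiply the phase by $i$ whenever $u\cdot z=1$. The original amplitudes are real, and $i^b=\frac{1+i}2+\frac{1-i}2(-1)^b$ for $b\in\{0,1\}$. So the new output distribution is
\[
p_{F,u}(x)=\tfrac12\big(p_F(x)+p_F(x+u)\big).
\]
As $u$ and the part of $F$ of degree at most two vary, they give each of the $4^n2^{n(n-1)/2}$ diagonal Clifford operations (up to phase) exactly once. Thus the enlarged $\Delta$ is a product of $CCZ$ gates times an independent uniform diagonal Clifford operation $Q$.

Write each $CCZ$ as seven gates $T^{\pm1}$ acting on parities, using
\[
4z_1z_2z_3=z_1+z_2+z_3-(z_1\oplus z_2)-(z_1\oplus z_3)-(z_2\oplus z_3)+(z_1\oplus z_2\oplus z_3).
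\]
Replacing their signs by a uniform string $\tau$ multiplies $\Delta$ by a diagonal Clifford operation $Q_\tau$. Compensate by putting $QQ_\tau^{-1}$, written in a canonical form, in place of $Q$ in the skeleton. This operation is uniform and independent of $\tau$ and of the $CCZ$ gates, so the enlarged ensemble is CM-realisable. Finally,
\[
p_F(x)=p_{F,u}(x)+p_{F,v}(x)-p_{F,u+v}(x+u).
\]
For independent uniform $u$ and $v$, each of the three terms refers to a correctly distributed member of the enlarged ensemble. Estimates for it with parameter $\delta/3$ therefore give estimates for $p_F$ with parameter $\delta$, after fixing $u$ and $v$ as advice. Hence Theorem \ref{main} also holds under the weak hardness conjecture for degree-3 polynomials.\,$\Box$\\[2mm]
\textbf{Haar random circuits \cite{BFNV}}\\
Consider any fixed layout of $s=\poly(n)$ gates. Each is either a fixed Clifford gate or an independent Haar random element of $SU(d)$, with $d=2$ or $4$, specified by the binary expansions of its entries. We use the theorem of Bourgain and Gamburd \cite{BG}: if a finite symmetric set of matrices with algebraic entries generates a dense subgroup of $SU(d)$, then the operator that averages over translations by this set has a spectral gap.

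Take $H$, $S$ and $T$ on each qubit, and $CZ$ if $d=4$, all rescaled to determinant one, together with their inverses. Let $\mu$ be uniform on these with probability one half, and be the identity otherwise. Then convolution with $\mu$ has norm $\lambda<1$ on functions of mean zero in $L^2$. A word $w$ of $L$ independent letters from $\mu$ is a Clifford$+T$ circuit whose signs are uniform given its skeleton.

Let $b$ be uniform in the operator norm ball of radius $r$ about the identity, which has Haar measure $\Omega(r^{d^2-1})$. The density of $wb$ is at $L^2$ distance $O(\lambda^Lr^{-(d^2-1)/2})$ from the constant $1$. So for some $L=O(\log(1/r))$ we can couple $w$ to a Haar random $U$ so that $\|U-w\|\le r$ except with probability $r$.

Let $[U]$ be $U$ truncated to $O(\log(1/r))$ bits, enough that matrices with the same truncation are within $r$ of each other. There are only $\poly(1/r)$ words and truncations. We can therefore store the conditional law of $w$ given $[U]$ as advice, rounded to $l_1$ accuracy $r$. Given a Haar random gate $U$, sample a word from this table. Its law is within $r$ of that of $w$, and it is within $2r$ of $U$ except with probability $2r$.

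Do this independently for each random gate. The joint law of the words is within $sr$ of ideal. Except with probability $2sr$, the two circuits differ by at most $2sr$ in operator norm, so their output distributions differ by at most $4sr$. Taking $r=\delta/(4s)$ shows that the ensemble is CM-realisable.\,$\Box$

\subsection{Explicit circuits, noisy devices and other models}

Theorem \ref{main} assumes a sampler for all CM circuits. In fact it is enough to consider products of independently drawn ones.

\begin{proposition}\label{average}
In Theorem \ref{main}, suppose that the ideal law of $K$ is efficiently samplable. For given $n$ and $\delta$, let $\ell$ be a polynomial bound on the total length of $K$, $V_K$ and an output of $V_K$. The conclusion still holds if, for all $n$, $\delta$ and large $m$, the sampler merely has expected overlap at least $2^{-(m\ell)^\gamma}$ on $V_{K_1}\otimes\cdots\otimes V_{K_m}$, where the $K_j$ are drawn independently from the ideal law.
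\end{proposition}

\begin{proof}
Let $P(K,z)=\Pr[K]\,p_{V_K}(z)$. Draw $K_1,\ldots,K_m$, run the sampler, and output the pairs $(K_j,z_j)$. The overlap of this process with $P\times\cdots\times P$ equals the expected overlap of the sampler. For any inverse polynomial $\xi\le1/2$, Theorem \ref{dpt} with a single instance, and with $m$ chosen as in Theorem \ref{cmest}, gives $\tilde P$ with $\|\tilde P-P\|_1\le\xi$. Divide $\tilde P(K,z)$ by an estimate of $\Pr[K]$ within a factor $1\pm\xi$, obtained by approximate counting with fixed coins. The result estimates $p_{V_K}$ with $l_1$ error at most $2\xi/(1-\xi)\le4\xi$ on average over $K$. The proof of Theorem \ref{main} used only such an average bound.
\end{proof}

Our result also gives hardness for an imperfect device from its fidelity alone. The noise may be correlated, coherent or chosen with knowledge of the circuit.

\begin{corollary}\label{fidelity}
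Fix $0<\gamma<1$ and a function $F(N)\ge2^{-N^\gamma}$. Suppose that a device, given any $N$-qubit CM circuit $V$, measures a state $\rho_V$ whose fidelity $\bra{\psi_V}\rho_V\ket{\psi_V}$ with $\ket{\psi_V}=V\ket A^{\otimes N}$ is at least $F(N)$. Under the conjecture assumed in Theorem \ref{main}, the device cannot be efficiently classically simulated to additive error $F(N)/2$ unless PH collapses to its third level.
\end{corollary}

\begin{proof}
The trace distance between the two states is at most $\sqrt{1-F}\le1-F/2$ \cite{FvdG}. So the output of the device has overlap at least $F/2$ with $p_V$, and the output of the simulation has overlap at least $F/4$. The simulation is then $\gamma'$-crude for any $\gamma'$ with $\gamma<\gamma'<1$.
\end{proof}

The proofs of Theorems \ref{cmest} and \ref{equiv} use only that circuits of the class can be placed side by side. They hold unchanged for IQP circuits, constant depth circuits and general quantum circuits. For example, either conjecture of \cite{BMS16} implies that IQP circuits on $N$ qubits are hard to simulate to additive error $2-2^{1-N^\gamma}$, unless PH collapses to its third level.

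These statements are asymptotic. The hard circuits are products of many smaller ones, and the degree of the polynomial overhead grows as $\gamma$ approaches $1$, so we make no claim about circuit sizes in present experiments. Theorem \ref{main} and Proposition \ref{tight} determine the exponent $\gamma$, but they leave open the range between overlaps $2^{-N^{1-o(1)}}$ and $2^{-0.229N}$. We expect the following, which we have not been able to derive from the conjectures above.

\begin{conjecture}
There is a constant $c>0$ such that no efficient classical algorithm achieves overlap $2^{-cN}$ for all CM circuits on sufficiently many qubits $N$.
\end{conjecture}

\end{document}
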